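\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathsf c}
\newcommand{\ap}{\mathsf a_p}
\newcommand{\np}{\mathsf n_p}
\newcommand{\Ap}{\mathsf A_p}
\newcommand{\Np}{\mathsf N_p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
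\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Universal spaces with optimal constants]{Universal spaces for asymptotic smoothness with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46B20. Secondary: 46B03, 46B04, 46B06}
\keywords{Asymptotic smoothness, universal spaces, isometric embeddings, finite dimensional decompositions}

\begin{abstract}
Let $1<p\le\infty$ and let $q$ be its conjugate exponent. Causey and Lancien constructed universal families, indexed by a continuum, for the separable members of the asymptotic smoothness classes $\Ap$ and $\Np$. We show that a sequence of spaces suffices, even isometrically. More precisely, let $\ap(X)$ be the $\Ap$ constant of $X$. For each $K\ge1$ we build a separable space $U$ with $\ap(U)=K$ such that every separable $X$ with $\ap(X)\le K$ is isomorphic to a subspace and to a quotient of $U$. If $\ap(X)^q+1<K^q$, then $X$ is isometric to a subspace and to a quotient of $U$. Both thresholds are optimal. We also obtain the corresponding sharp results for $\Np$.
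\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p\le\infty$ and let $q$ be its conjugate exponent. The classes $\Ap$ and $\Np$ are defined by upper $\ell_p$ estimates for weakly null trees of finite height, with arbitrary coefficients for $\Ap$ and with equal coefficients for $\Np$. The best constants in these estimates are denoted $\ap(X)$ and $\np(X)$. Causey and Lancien found in \cite{CLT} a universal space for the separable members of the smaller class $\mathsf T_p$. In \cite{CL} they showed that neither $\Ap$ nor $\Np$ has such a space, and they constructed in each class a family which is universal for its separable members, both for isomorphic embeddings and for surjections. These families are indexed by a real parameter and by an arbitrary infinite subset of $\N$. Our purpose is to determine how small a universal family can be, and how small the constants of its members can be, in both the isomorphic and the isometric settings.

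In Section \ref{properties} we recall the definitions and put the two properties in a common form. Throughout the paper $\cc$ denotes either $\ap$ or $\np$, and for $C\ge1$ we set
\[
C^+=(1+C^q)^{1/q}\ \text{ if }\cc=\ap,\qquad
C^+=\sup_{n\ge1}\frac{1+\min\{n,Cn^{1/p}\}}{(n+1)^{1/p}}\ \text{ if }\cc=\np .
\]

In Section \ref{tools} we introduce \emph{rapid} finite dimensional decompositions (FDD's). For these, the upper estimate is required for as many blocks as the \emph{dimension} reached at the place where the first block starts. We show that they can all be glued along a tree, in the manner of Schechtman \cite{Schechtman}, with no increase of the constant. This is what removes the infinite parameter of \cite{CL}.

In Section \ref{FDD} we reduce the problem to spaces with an FDD, by means of the following versions of the theorems of Zippin \cite{Zippin} and of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}.

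\begin{thmAlfa}\label{A}
Let $X$ be a separable Banach space with $\cc(X)<\infty$. There are spaces $Y$ and $Z$ with monotone shrinking FDD's such that $\cc(Y)\le\cc(X)$, $\cc(Z)\le\cc(X)$, and $X$ is isometric to a quotient of $Y$ and to a subspace of $Z$.
\end{thmAlfa}

An isometric form of Zippin's theorem, without control of the constants, appears in the work of Kurka \cite{Kurka}. An isomorphic form preserving the Szlenk index is due to Schlumprecht \cite{Schlumprecht}. Our space $Z$ is a variant of Schlumprecht's construction, which rests on an idea of Johnson \cite{Johnson}.

In Section \ref{universal} we pass from shrinking to rapid FDD's by averaging over blockings, a device familiar in almost isometric theory (compare \cite{KW}). This gives our main result.

\begin{thmAlfa}\label{B}
For every $K\ge1$ there is a Banach space $U_K$ with a monotone shrinking FDD and with $\cc(U_K)=K$, such that the following holds for every separable Banach space $X$.
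\begin{enumerate}[(i)]
\item If $\cc(X)\le K$ then, for every $\eps>0$, $X$ is $(4+\eps)$-isomorphic to a subspace and to a quotient of $U_K$.
\item If $\cc(X)^+<K$, then $X$ is isometric to a subspace and to a quotient of $U_K$.
\end{enumerate}
\end{thmAlfa}

Thus the sequence $(U_n)_{n\in\N}$ is isometrically universal, for subspaces and for quotients, for the separable members of $\Ap$ (resp.\ $\Np$). No finite family is universal, even isomorphically, by \cite{CL} and stability under finite direct sums. We also show that $U_K$ is characterized up to isomorphism by a complemented universality property.

Apart from \cite{CL}, the closest earlier results that we know are the following. Odell, Schlumprecht and Zs\'ak obtained a reflexive asymptotic $\ell_p$ space which is isomorphically universal for the separable reflexive $K$-asymptotic $\ell_p$ spaces (\cite{OSZ}, see also \cite{OS}); this uses reflexivity and two-sided estimates. Kurka \cite{Kurka} obtained a space with separable dual which contains isometrically all separable spaces of Szlenk index at most a given countable ordinal; his theorem does not place that space in $\Ap$ or $\Np$.

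In Section \ref{optimal} we prove that the constants in Theorem \ref{B} are optimal. The first item is a sharp quantitative form of the non-existence theorem of \cite{CL}.

\begin{thmAlfa}\label{C}\
\begin{enumerate}[(i)]
\item For every $K>1$ there is a separable space $X$ with $\ap(X)\le K$ which is not isomorphic to a subspace of a quotient of any space $V$ with $\np(V)<K$.
\item Let $C\ge1$. If a Banach space $V$ contains, for every $\eps>0$, a $(1+\eps)$-isomorphic copy of every separable $X$ with $\cc(X)\le C$, then $\cc(V)\ge C^+$.
\end{enumerate}
\end{thmAlfa}

In particular, for $C>1$, the least possible value of $\ap(V)$ for a space $V$ containing isometrically all separable $X$ with $\ap(X)<C$ is exactly $(1+C^q)^{1/q}$. We do not decide the boundary case $\cc(X)^+=K$ of Theorem \ref{B}(ii). Nor do we claim that the number $4$ is optimal, or that $C^+$ is optimal if only quotients are considered.

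\section{The properties and their constants}\label{properties}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Banach spaces are infinite dimensional unless the context indicates otherwise, and $B_X$ is the closed unit ball of $X$. Two spaces are $D$-isomorphic if their Banach--Mazur distance is at most $D$. A quotient map sends the open unit ball onto the open unit ball. Intervals of indices are intervals of integers.

In the game of length $n$ on $X$, at each round $i\le n$, Player I picks a weak neighborhood $O_i$ of $0$ and Player II answers with $x_i\in O_i\cap B_X$. As in \cite{CL}, $\ap(X)$ is the infimum of those $c$ such that, for every $n$, Player I can force
\[
\Big\|\sum_{i=1}^na_ix_i\Big\|\le c\|a\|_p\quad\text{for all }a\in\K^n .
\]
The constant $\np(X)$ is defined in the same way from the condition $\|\sum_{i=1}^nx_i\|\le cn^{1/p}$. Clearly $1\le\np(X)\le\ap(X)$. The classes $\Ap$ and $\Np$ are defined by the finiteness of these constants. They pass to subspaces and quotients, and their separable members have separable duals (see \cite{CFL,CL}).

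We treat two cases in parallel. For $b\in c_{00}$ we put
\begin{align*}
\text{(A)}\qquad&\cc=\ap,\qquad\lambda(b)=\|b\|_q;\\
\text{(N)}\qquad&\cc=\np,\qquad\lambda(b)=\sup\Big\{|S|^{-1/p}\sum_{i\in S}|b_i|:\ 0<|S|<\infty\Big\}.
\end{align*}
In both cases $\lambda$ is a $1$-symmetric norm with $\|b\|_\infty\le\lambda(b)\le\|b\|_q$, and $\|b\|_1\le n^{1/p}\lambda(b)$ for $b\in\K^n$. Its dual norm satisfies $\lambda^*(a)\ge\|a\|_\infty$. For $x_1,\dots,x_n\in X$ let
\[
w(x_1,\dots,x_n)=\sup_{x^*\in B_{X^*}}\lambda\big((x^*(x_i))_{i=1}^n\big)=\sup_{\lambda^*(a)\le1}\Big\|\sum_{i=1}^na_ix_i\Big\|.
\]
The first supremum can be restricted to any $1$-norming subset of $B_{X^*}$. The function $w$ is $1$-Lipschitz in each variable and is unchanged if zero vectors are inserted or removed.

\begin{lemma}\label{game}
$\cc(X)$ is the infimum of those $c$ such that, for every $n$, Player I can force $w(x_1,\dots,x_n)\le c$.
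\end{lemma}

\begin{proof}
In case (A) this is the definition. In case (N), $w(x_1,\dots,x_n)$ is the maximum of $|S|^{-1/p}\|\sum_{i\in S}\theta_ix_i\|$ over non-empty $S\subset[1,n]$ and unimodular $\theta_i$. So the infimum is at least $\np(X)$. Conversely, let $c>\np(X)$ and let $\Theta$ be a finite $\delta$-net of the unimodular scalars. For each $S$ and $\theta\in\Theta^S$, Player I runs a winning strategy for the game of length $|S|$ on the vectors $(\theta_ix_i)_{i\in S}$. At each round he intersects the finitely many weak neighborhoods in which these strategies require $x_i$ to lie. This forces $w\le c+n\delta$.
\end{proof}

In particular the two cases coincide for $p=\infty$. The constant $C^+$ measures the effect of one additional unconstrained vector. Note that $C\le C^+$, and that $C^+\le(\rho C)^+\le\rho C^+$ for $\rho\ge1$.

\begin{lemma}\label{plus}
Let $C\ge1$. If $|b_0|,\dots,|b_n|\le1$ and $\lambda(b_1,\dots,b_n)\le C$, then $\lambda(b_0,\dots,b_n)\le C^+$. Moreover $C^+=\sup_n\lambda(1,\beta_n,\dots,\beta_n)$, where $\beta_n=\min\{1,Cn^{-1/q}\}$ is repeated $n$ times.
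\end{lemma}

\begin{proof}
Case (A) is clear. In case (N), the moduli of any $k$ of the numbers $b_1,\dots,b_n$ add up to at most $\min\{k,Ck^{1/p}\}$, which gives the inequality. The last statement follows, since $n\beta_n=\min\{n,Cn^{1/p}\}$ and $\lambda(\beta_n,\dots,\beta_n)\le C$.
\end{proof}

\section{First tools}\label{tools}

\subsection{Separated block sequences}
A \emph{decomposition} of $X$ is a sequence $(E_j)$ of non-zero finite dimensional subspaces with dense span, such that each $E_j$ is the range of a bounded projection $\pi_j$ vanishing on the other $E_i$. For a finite set $I$ we write $P_I=\sum_{j\in I}\pi_j$ and $X_I=P_IX$, and we let $P_t=P_{[1,t]}$, $P_0=0$. The decomposition is \emph{shrinking} if the ranges of the $\pi_j^*$ span a dense subspace of $X^*$. It is an FDD if $\sup_t\|P_t\|<\infty$. It is \emph{monotone} if $\|P_t\|\le1$ for all $t$, and \emph{bimonotone} if $\|P_I\|\le1$ for all finite intervals $I$. We write $y_1<\dots<y_n$ for finitely supported vectors with successive, possibly empty, supports.

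A \emph{gap function} is a non-decreasing map $\phi:\N\cup\{0\}\to\N$ with $\phi(b)\ge b$. We say that $(y_i)_{i=1}^n$ is \emph{$\phi$-separated} if there are $0=b_0<b_1<\dots<b_n$ with $y_i\in X_{(\phi(b_{i-1}),b_i]}$ for all $i$. The next lemma is the usual discretization of asymptotic games.

\begin{lemma}\label{separated}
For a space $X$ with a decomposition and for $C\ge1$, consider the following condition.
\begin{enumerate}
\item[$(*)$] For all $c>C$ and $n\in\N$ there is a gap function $\phi$ such that $w(y_1,\dots,y_n)\le c$ for every $\phi$-separated sequence $(y_i)_{i=1}^n$ in $B_X$.
\end{enumerate}
If the decomposition is shrinking and $\cc(X)\le C$, then $(*)$ holds. Conversely, if it is an FDD satisfying $(*)$, then it is shrinking and $\cc(X)\le C$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $c-n\delta>C$ and a strategy forcing $w\le c-n\delta$. For each finite interval $I$ fix a finite $\delta$-net $N_I$ of $B_X\cap X_I$. Given $b$, the strategy prescribes only finitely many neighborhoods after sequences of length less than $n$ taken from $\bigcup_{I\subset[1,b]}N_I$. As the decomposition is shrinking, we can choose $\phi(b)$ so that they all contain every finitely supported vector of $B_X$ supported after $\phi(b)$. A $\phi$-separated sequence in $B_X$ is then a $\delta$-perturbation of a run of the game in which Player I follows his strategy. This gives $(*)$.

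Now consider an FDD satisfying $(*)$. Once $b_{i-1}$ is known, Player I plays $\{x:\|P_{\phi(b_{i-1})}x\|<\delta\}$. He then picks $b_i>\phi(b_{i-1})$ with $\|x_i-P_{b_i}x_i\|<\delta$. The outcome is a $4\delta$-perturbation of a $\phi$-separated sequence in $B_X$, so $\cc(X)\le C$. If the FDD were not shrinking, there would be $x^*\in B_{X^*}$, $\eta>0$ and $y_1<y_2<\dots$ in $B_X$ with $|x^*(y_i)|\ge\eta$. Passing to $\phi$-separated subsequences would give $\eta n^{1/q}\le C$ for all $n$, which is absurd.
\end{proof}

\begin{lemma}\label{blocking}
Let $X$ have a shrinking FDD, let $\cc(X)\le C$, and let $(M_t)$ be any sequence of positive numbers. After blocking the FDD, the numbers $d_t=\dim X_{[1,t]}$ satisfy $d_t\ge M_t$ and the following holds. If $1\le t\le r_0<r_1<\dots<r_n$, $n\le2d_t^3$ and $x_i\in B_X\cap X_{(r_{i-1}+1,r_i]}$, then
\begin{equation}\label{upper}
w(x_1,\dots,x_n)\le C(1+d_t^{-3}).
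\end{equation}
If the FDD is bimonotone, then for all intervals $S_i\subset(r_{i-1}+1,r_i]$ and all $x^*\in X^*$,
\begin{equation}\label{lower}
\lambda\big((\|P_{S_i}^*x^*\|)_{i=1}^n\big)\le C(1+d_t^{-3})\|x^*\|.
\end{equation}
\end{lemma}

\begin{proof}
We choose the right endpoints $e_1<e_2<\dots$ of the blocks inductively, with $e_t\ge M_t$. Once $e_t$, and hence $d_t$, is chosen, let $\phi_t$ be given by $(*)$ for $n=2d_t^3$ and $c=C(1+d_t^{-3})$. Then take $e_{t+1}>\max_{s\le t}\phi_s(e_t)$. With respect to the original FDD, $x_i$ is supported in $(e_{r_{i-1}+1},e_{r_i}]$. So $(x_i)$, completed by zeros, is $\phi_t$-separated, and \eqref{upper} follows. In the bimonotone case $\|P_S^*x^*\|$ is the supremum of $|x^*|$ on $B_X\cap X_S$, which gives \eqref{lower}.
\end{proof}

\subsection{Rapid FDD's and their amalgamation}

\begin{definition}
Let $K\ge1$, let $Z$ have a monotone FDD, and let $D_t=\dim Z_{[1,t]}$. The FDD is \emph{$K$-rapid} if
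\[
w(y_1,\dots,y_n)\le K(1+D_t^{-1})
\]
whenever $t\in\N$, $n\le D_t$, and $y_1<\dots<y_n$ are vectors of $B_Z$ supported in $[t,\infty)$.
\end{definition}

In contrast with \eqref{upper}, no coordinate is skipped, and $y_1$ may use the coordinate $t$ itself.

\begin{proposition}\label{amalgam}
For every $K\ge1$ there is a space $U_K$ with a monotone shrinking FDD and $\cc(U_K)\le K$ which has the following property. For each space $Z$ with a $K$-rapid FDD there are operators $A:Z\to U_K$ and $R:U_K\to Z$ such that $RA=I_Z$, $\|R\|\le1$ and
\begin{equation}\label{normA}
\|Ay\|\le\sup_{t\ge1}(1+2^{-D_t})\|P_ty\|\qquad(y\in Z).
\end{equation}
\end{proposition}

\begin{proof}
Choose an Auerbach basis in each space of the FDD of $Z$. This identifies $Z$ with a completion of $c_{00}$ and $Z_{[1,t]}$ with $\K^{D_t}$, in such a way that $\frac12\|y\|_\infty\le\|y\|\le\|y\|_1$. Let $\mathcal Z$ be the set of all spaces with a $K$-rapid FDD presented in this form. By the Arzel\`a--Ascoli theorem, the norms on $\K^D$ satisfying these two inequalities can be split into finitely many classes, so that the ratio of two norms of the same class is at most $1+2^{-D}$. Fix such a partition for each $D$.

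The $t$-th \emph{label} of $Z\in\mathcal Z$ is the list, for $s\le t$, of the numbers $D_s$ and of the classes of the norms of $Z_{[1,s]}$. Its \emph{size} is $D_t$. There are finitely many labels of each size, so we can enumerate all labels as $\gamma_1,\gamma_2,\dots$ in order of non-decreasing size. If $\gamma_m$ is a $t$-th label, let $G_m=\K^{D_t-D_{t-1}}$, where $D_0=0$. The labels of a given $Z$ are $\gamma_{m_1},\gamma_{m_2},\dots$ with $m_1<m_2<\dots$. For a finitely supported $u\in\prod G_m$ put
\[
R_Zu=(u_{m_t})_{t\ge1}\in Z,\qquad\|u\|=\sup_{Z\in\mathcal Z}\|R_Zu\|_Z .
\]
This is a norm. Let $U_K$ be the completion. Since all FDD's in $\mathcal Z$ are monotone, $(G_m)$ is a monotone FDD of $U_K$.

Let $R=R_Z$, and for finitely supported $y\in Z$ let $Ay$ have $y_t$ in position $m_t$ and zeros elsewhere. Let $Z'\in\mathcal Z$. The labels common to $Z$ and $Z'$ form an initial segment of the labels of each. So $R_{Z'}Ay$ is either $0$ or of the form $P_ty$, where the $t$-th label is common. In the latter case $\|P_ty\|_{Z'}\le(1+2^{-D_t})\|P_ty\|_Z$. This proves \eqref{normA}, which extends to $Z$ by density.

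Finally, given $N$, choose $m(N)\ge1$ so that $\gamma_m$ has size at least $N$ for $m>m(N)$. Let $n\le N$ and let $u_1<\dots<u_n$ in $B_{U_K}$ be supported after $m(N)$. For each $Z$, the vectors $R_Zu_i\in B_Z$ are successive and supported in some $[t,\infty)$ with $D_t\ge N$. Hence
\begin{equation}\label{tail}
w(u_1,\dots,u_n)\le K(1+1/N).
\end{equation}
Lemma \ref{separated} finishes the proof.
\end{proof}

\section{Reducing to FDD's}\label{FDD}

This section contains the proof of Theorem \ref{A}. Let $X$ be separable with $\cc(X)<\infty$. Since $X^*$ is separable, there is a biorthogonal system $(x_i,x_i^*)$ such that the $x_i$ span a dense subspace of $X$ and the $x_i^*$ span a dense subspace of $X^*$ \cite[Theorem 1.f.4]{LT}. We equip $X$ with the shrinking decomposition $(\K x_i)$. Both halves of the proof end with the following criterion.

\begin{lemma}\label{transfer}
Let $Z$ have an FDD and let $\mathcal F\subset B_{Z^*}$ be $1$-norming. Let $\psi:\N\to\N$ be strictly increasing and let $\eps_a\to0$. Assume that each $f\in\mathcal F$ satisfies one of the following conditions.
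\begin{enumerate}[(a)]
\item $f$ vanishes on all spaces of the FDD but one.
\item There is $x^*\in B_{X^*}$ such that, for all $1\le a<b$ and $z\in B_Z\cap Z_{(a,b]}$, some $y\in B_X\cap X_{(a,\psi(b)]}$ satisfies $|f(z)|\le|x^*(y)|+\eps_a$.
\end{enumerate}
Then the FDD of $Z$ is shrinking and $\cc(Z)\le\cc(X)$.
\end{lemma}

\begin{proof}
Given $c>\cc(X)$, $n$ and $\delta>0$, take $\phi$ for $X$ as in Lemma \ref{separated}, and $a_0$ with $\eps_a\le\delta$ for $a\ge a_0$. Put $\psi(0)=0$ and $\phi'=\max\{a_0,\phi\circ\psi\}$. Let $(z_i)_{i=1}^n\subset B_Z$ be $\phi'$-separated. In case (a), $\lambda((f(z_i))_i)\le1\le c$. In case (b), the corresponding $y_i$ are $\phi$-separated, so $\lambda((f(z_i))_i)\le c+n\delta$. Now apply Lemma \ref{separated} to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
$(1)$ We start with the quotient. Let $\sigma_k(x)=\sum_{i\le k}|x_i^*(x)|\,\|x_i\|$. These seminorms increase with $k$, and $\|P_kx\|\le\sigma_k(x)$. As $B_X$ is totally bounded for $\sigma_k$, there are $m_1<m_2<\dots$ such that for all $k$ and all $x\in B_X$, some $s_k\in B_X\cap X_{[1,m_k]}$ satisfies $\sigma_k(x-s_k)\le2^{-k-1}$. Let $Y$ be the completion of the space of finitely supported sequences $y\in\prod X_{[1,m_k]}$ under
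\[
\|y\|=\max\Big\{\sup_l\|y_1+\dots+y_l\|,\ \sup_k2^k\sigma_k(y_{k+1})\Big\}.
\]
Its natural FDD is monotone, and $\Pi y=\sum y_k$ defines an operator $\Pi:Y\to X$ of norm at most $1$. If $x\in B_X$ is finitely supported, take $(s_k)$ as above, with $s_k=x$ for large $k$ and $s_0=0$. Then $y=(s_k-s_{k-1})_{k\ge1}\in B_Y$ and $\Pi y=x$. So $\Pi(B_Y)$ is dense in $B_X$, and $\Pi$ is a quotient map.

The space $Y$ is $1$-normed by functionals of type (a) together with the functionals $y\mapsto x^*(y_1+\dots+y_l)$, $x^*\in B_{X^*}$. If $y\in B_Y\cap Y_{(a,b]}$, then $s=y_1+\dots+y_l$ lies in $B_X\cap X_{[1,m_b]}$ and $\|P_as\|\le\sum_{k\ge a}2^{-k}=2^{1-a}$. So $s$ is within $2^{2-a}$ of a vector of $B_X\cap X_{(a,m_b]}$, and Lemma \ref{transfer} applies.

\smallskip
$(2)$ We turn to the embedding. Let $H_m=\spn\{x_i^*:i\le m\}$ and $H_0=\{0\}$. Since $H_s$ is the annihilator of $\spn\{x_i:i>s\}$, the norm of the restriction of $u\in X^*$ to this span is $\dist(u,H_s)$. By compactness there is a strictly increasing $g:\N\to\N$ such that
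\begin{equation}\label{norming}
\max\{|u(y)|:y\in B_X\cap X_{(s,g(m)]}\}\ge\dist(u,H_s)-2^{-m}\|u\|
\end{equation}
whenever $0\le s<m$ and $u\in H_m$. Let $\rho_t(x^*)$ be the norm of the restriction of $x^*$ to $X_{[1,g(t)]}$. These seminorms are weak$^*$ continuous, increase with $t$, and are dominated by the norm.

We choose successive intervals $I_k=[n_k,m_k]$, with $n_1=1$, as follows. Given $n_k$, the weak$^*$ open sets $\{x^*:\rho_t(x^*-u)<2^{-k}\}$, where $t\ge n_k$ and $u\in B_{X^*}\cap H_t$, cover $B_{X^*}$. So we can choose $m_k\ge n_k$ such that
\begin{equation}\label{cover}
\forall x^*\in B_{X^*}\ \ \exists t\in I_k\ \ \exists u\in B_{X^*}\cap H_t\qquad\rho_t(x^*-u)<2^{-k}.
\end{equation}
Next, choose $n_{k+1}>m_k$ so large that every functional on $X_{[1,g(m_k)]}$ extends to an element of $H_{n_{k+1}}$ of at most twice its norm. This is possible because $\bigcup_mH_m$ is dense in $X^*$ and $X_{[1,g(m_k)]}$ is finite dimensional.

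A \emph{chain} is a sequence $u=(u_k)_{k\ge1}$ in $B_{X^*}$ for which there are $t_k\in I_k$ with
\[
u_k\in H_{t_k}\quad\text{and}\quad\rho_{t_k}(u_{k+1}-u_k)\le2^{1-k}\qquad(k\ge1).
\]
We put $u_0=0$. Every chain has a weak$^*$ limit $u_\infty\in B_{X^*}$, and $\rho_{t_k}(u_l-u_k)\le2^{2-k}$ for $k\le l\le\infty$. The approximants of $x^*\in B_{X^*}$ given by \eqref{cover} form a chain with limit $x^*$. For a finitely supported $z\in\prod H_{m_k}^*$ let
\[
f_u(z)=\sum_kz_k(u_k-u_{k-1}),\qquad
\|z\|=\max\Big\{\sup_k\frac{\|z_k\|}k,\ \sup_{u\text{ chain}}|f_u(z)|\Big\},
\]
and let $Z$ be the completion. A chain remains a chain if it is made constant from some index on. So the natural FDD of $Z$ is monotone.

For $x\in X$ let $J_bx\in Z$ have as $k$-th coordinate the evaluation at $x$ if $k\le b$, and $0$ otherwise. Then $f_u(J_bx)=u_b(x)$, so $\|J_bx\|\le\|x\|$. If $x\in X_{[1,a]}$ and $b>a$, then $\|J_bx-J_ax\|\le\max\{1/a,2^{2-a}\}\|x\|$. By density, $Jx=\lim_bJ_bx$ exists for all $x\in X$. Since $f_u(Jx)=u_\infty(x)$, and $u_\infty$ ranges over $B_{X^*}$, the map $J$ is an isometry.

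It remains to check condition (b) of Lemma \ref{transfer} for $f_u$, with $x^*=u_\infty$ and $\psi(b)=g(m_b)$. Let $z\in B_Z\cap Z_{(a,b]}$. Put $\alpha=\dist(u_b,H_{t_a})\le1$ and pick $h\in H_{t_a}$ with $\|u_b-h\|=\alpha$. For $a\le k<b$, the Hahn--Banach theorem and the choice of $n_{k+1}$ give $e_{k+1}\in H_{t_{k+1}}$ with
\[
\|e_{k+1}\|\le2^{2-k}\quad\text{and}\quad\rho_{t_k}(u_{k+1}-u_k-e_{k+1})=0 .
\]
For $a\le k\le b$ let $v_k=u_k-h-\sum_{a<j\le k}e_j\in H_{t_k}$. Then $\rho_{t_k}(v_l-v_k)=0$ for $k\le l\le b$, and $\|v_b\|\le\alpha+2^{3-a}$. By \eqref{norming} with $s=0$, we have $(1-2^{-a})\|v_k\|\le\rho_{t_k}(v_k)\le\|v_b\|$. Thus
\[
\|v_k\|\le r:=\frac{\alpha+2^{3-a}}{1-2^{-a}}\qquad(a\le k\le b).
\]
Let $u_1',\dots,u_{a-1}'$ be the first approximants of $v_a/r$ given by \eqref{cover}. Then
\[
u'=(u_1',\dots,u_{a-1}',v_a/r,\dots,v_b/r,v_b/r,\dots)
\]
is a chain, and $f_u(z)=rf_{u'}(z)+\sum_{a<k\le b}z_k(e_k)$. Therefore
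\[
|f_u(z)|\le r+\sum_{k\ge a}(k+1)2^{2-k}\le\alpha+\eps_a',
\]
where $\eps_a'$ depends only on $a$ and tends to $0$. Finally, \eqref{norming} gives $y\in B_X\cap X_{(t_a,g(t_b)]}$ with $|u_b(y)|\ge\alpha-2^{-a}$, and $|u_\infty(y)-u_b(y)|\le2^{2-a}$. Since $(t_a,g(t_b)]\subset(a,\psi(b)]$, condition (b) holds.
\end{proof}

\section{Countable universal families}\label{universal}

In view of Theorem \ref{A} and Proposition \ref{amalgam}, we have to embed a space with a shrinking FDD as a complemented subspace of a space with a rapid FDD. We do this in two ways: first without changing the constant, and then without changing the norm.

Both constructions use the following notation. Given integers $L_k\ge2$, we split $\N$ into successive intervals $I_1,I_2,\dots$ with $|I_k|=L_k$. We equip $\Omega=\prod_{k\ge1}I_k$ with the product of the uniform probabilities, and $\E$ denotes the expectation. A point of $\Omega$ is written $\omega=(t_k)_{k\ge1}$. Note that $t_k\ge k$.

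\subsection{Preserving the constant}

\begin{proposition}\label{isomorphic}
Let $X$ have a bimonotone shrinking FDD, let $\cc(X)\le K$, and let $0<\delta<1$. There are a space $Z$ with a $K$-rapid FDD such that $D_1\ge1/\delta$, and operators $J:X\to Z$, $Q:Z\to X$ such that $QJ=I_X$ and $\|J\|\,\|Q\|\le2(1+\delta)^2/(1-\delta)$.
\end{proposition}

\begin{proof}
In case (N) we may assume that $p<\infty$. Choose $(L_k)$ with $\sum_k5KL_k^{-1/q}\le\delta$. Put $\nu_k=1+\delta2^{-k}$ and $\gamma_k=1-\nu_{k+1}/\nu_k$. Block the FDD as in Lemma \ref{blocking}, with $C=K$, so that $d_k\ge L_k$ and, in case (N),
\begin{equation}\label{growth}
d_{k-1}\ge\gamma_k^{-p}\quad\text{and}\quad d_{k-1}^{-1}\le(1-2^{-1/p})\gamma_k\qquad(k\ge2).
\end{equation}
We first note that
\begin{equation}\label{gaps}
\sum_{k\ge1}\E\|P^*_{\{t_k+1\}}x^*\|\le\delta\qquad(x^*\in B_{X^*}).
\end{equation}
Indeed, apply \eqref{lower} to the singletons $\{t+1\}$ with $t\in I_k\setminus\{\min I_k\}$, separately for even and odd $t$. This gives $\sum_{t\in I_k}\|P^*_{\{t+1\}}x^*\|\le1+4KL_k^{1/p}\le5KL_k^{1/p}$.

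\smallskip
$(1)$ \emph{The space $Z$.} Let $I_0=\{-1\}$ and $t_0=-1$. For $t\in I_k$, $k\ge1$, let $F_t$ be the external direct sum of the spaces $X_{(s+1,t]}$, $s\in I_{k-1}$. Then $F_t\ne\{0\}$, $D_1=d_1\ge1/\delta$ and $D_t\le t^2d_t\le d_t^3$. We write the elements of $\prod F_t$ as arrays $z=(z(s,t))$.

A \emph{string} $v$ consists of integers $1\le j\le m$, points $t_k\in I_k$ for $j-1\le k\le m$, and functionals $v_k\in P^*_{(t_{k-1}+1,t_k]}X^*$ for $j\le k\le m$. For an interval $S\subset[j,m]$ we put $v_S=\sum_{k\in S}v_k$. Note that
\begin{equation}\label{piece}
v_{[k,l]}=P^*_{(t_{k-1}+1,t_l]}v_S\qquad\text{if }\varnothing\ne[k,l]\subset S.
\end{equation}
The string acts on arrays by $f_v(z)=\sum_{k=j}^mv_k\big(z(t_{k-1},t_k)\big)$. In case (A), all strings are called admissible, and
\[
|v|=\max_{j\le k\le m}\big(\|v_k\|^q+\|v_{(k,m]}\|^q\big)^{1/q}.
\]
In case (N), a string is admissible if $j\ge2$ or $m=1$, and
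\[
|v|=\max_{j\le k\le m}\nu_k\|v_{[k,m]}\|.
\]
Let $Z$ be the completion of the finitely supported arrays under the norm
\[
\|z\|=\sup\{|f_v(z)|:\ v\text{ admissible},\ |v|\le1\}.
\]
Thus $\|f_v\|\le|v|$ for admissible $v$. By \eqref{piece}, deleting the last terms of a string does not increase $|v|$. So $(F_t)$ is a monotone FDD of $Z$.

\smallskip
$(2)$ \emph{The FDD is $K$-rapid.} Let $n\le D_\tau$, $\tau-1=a_0<\dots<a_n$ and $y_i\in B_Z\cap Z_{(a_{i-1},a_i]}$. Let $v$ be admissible with $|v|\le1$. We show that
\[
\lambda\big((f_v(y_i))_i\big)\le K_\tau:=K(1+d_\tau^{-3}),
\]
which suffices since $D_\tau\le d_\tau^3$. We discard the $y_i$ with $f_v(y_i)=0$, renumber the others, and may assume that $n\ge2$ remain. The indices $k\in[j,m]$ for which $t_k$ lies in the interval assigned to $y_i$ form a non-empty interval $[j_i,m_i]$. The corresponding substring $v^i$ is admissible, and $|f_v(y_i)|=|f_{v^i}(y_i)|\le|v^i|$. Let $k_i\in[j_i,m_i]$ realize the maximum defining $|v^i|$.

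In case (A),
\[
\sum_{i=1}^n|v^i|^q=\sum_{i=1}^n\big(\|v_{k_i}\|^q+\|v_{(k_i,m_i]}\|^q\big).
\]
Leave aside $v_{k_1}$. By \eqref{piece}, the other non-zero functionals on the right are projections of $v_{(k_1,m]}$ to which \eqref{lower} applies, with $r_0=t_{k_1}\ge\tau$. There are at most $2d_\tau^3$ of them. Hence
\[
\sum_{i=1}^n|v^i|^q\le\|v_{k_1}\|^q+K_\tau^q\|v_{(k_1,m]}\|^q\le K_\tau^q|v|^q\le K_\tau^q .
\]

In case (N) it is enough to prove that $\Sigma:=\sum_{i=1}^n|v^i|\le K_\tau n^{1/p}$, since the same argument applies to each subfamily. Put $k=k_1\ge2$, $\gamma=\gamma_k$, $x^*=\nu_kv_{[k,m]}\in B_{X^*}$ and $b_i=\nu_k\|v_{[k_i,m_i]}\|\le1$. As $\nu_{k_i}\le(1-\gamma)\nu_k$ for $i\ge2$,
\[
\Sigma\le b_1+(1-\gamma)\sum_{i=2}^nb_i=\gamma b_1+(1-\gamma)\sum_{i=1}^nb_i .
\]
If $\gamma n^{1/p}\ge1$, we estimate $b_2,\dots,b_n$ by \eqref{lower} for $x^*$, with $r_0=t_{m_1}\ge\tau$. We get $\Sigma\le1+(1-\gamma)K_\tau n^{1/p}\le K_\tau n^{1/p}$. Otherwise $n\le d_{k-1}$ by \eqref{growth}, and \eqref{lower} applies to all of $b_1,\dots,b_n$, with $r_0=t_{k-1}\ge k-1$. Using $n\ge2$ and \eqref{growth} again,
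\begin{align*}
\Sigma&\le\gamma+(1-\gamma)K(1+d_{k-1}^{-1})n^{1/p}\\
&\le Kn^{1/p}\big(2^{-1/p}\gamma+1-\gamma+d_{k-1}^{-1}\big)\le Kn^{1/p}.
\end{align*}

\smallskip
$(3)$ \emph{The operators.} Let $(\alpha,\beta)=(2^{1/p},2^{1/q})$ in case (A), and $(\alpha,\beta)=(1,2(1+\delta))$ in case (N). For every admissible string, $\|v_{[j,m]}\|\le\alpha|v|$. For every string with $j=1$, $\|f_v\|\le\beta\|v_{[1,m]}\|$. The latter follows from bimonotonicity; in case (N) one first splits $v$ into its first term and the rest.

For finitely supported $x$, the array $Jx=(P_{(s+1,t]}x)$ is finitely supported and $f_v(Jx)=v_{[j,m]}(x)$. So $\|J\|\le\alpha$. For finitely supported $z$ let $Q_0z=\sum_k\E\,z(t_{k-1},t_k)$. Given $x^*\in B_{X^*}$ and a large $m$, consider the random string $v_k=P^*_{(t_{k-1}+1,t_k]}x^*$, $1\le k\le m$. Then
\[
x^*(Q_0z)=\E f_v(z)\quad\text{and}\quad v_{[1,m]}=P_{t_m}^*x^*-\sum_{1\le k<m}P^*_{\{t_k+1\}}x^* .
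\]
By \eqref{gaps}, $\|Q_0\|\le\beta(1+\delta)$. Finally $Q_0J=I_X-\sum_{k\ge1}L_k^{-1}P_{I_k+1}$ is within $\delta$ of $I_X$. We take $Q=(Q_0J)^{-1}Q_0$.
\end{proof}

\subsection{Preserving the norm}
We can now neither renorm $X$ nor delete coordinates. The skipped coordinates required by \eqref{upper} will instead be produced by translating one of the variables $t_k$ by one unit, which hardly changes its distribution.

\begin{proposition}\label{isometric}
Let $X$ have a monotone shrinking FDD, with $\cc(X)\le C$ and $C^+<K$. There are a space $Z$ with a $K$-rapid FDD and operators $J:X\to Z$, $Q:Z\to X$ such that $QJ=I_X$, $\|Q\|\le1$ and
\begin{equation}\label{normJ}
(1+2^{-D_t})\|P_tJx\|\le\|x\|\qquad(x\in X,\ t\in\N).
\end{equation}
\end{proposition}

\begin{proof}
Choose $0<\delta<1$ with $(1+\delta)C^++3\delta\le K$. Let $\eta_k=\delta2^{-k}$ and choose $(L_k)$ with $\sum_{k\ge1}(L_k\eta_k)^{-1}\le\delta$. Block the FDD as in Lemma \ref{blocking}, so that $d_1\ge1/\delta$ and $2^{-d_k}\le2^{-k}\eta_k$. In this proof $t_0=0$.

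\smallskip
$(1)$ \emph{The space $Z$.} A \emph{process} is a sequence $z=(z_k)_{k\ge1}$ of maps $\Omega\to X$, all but finitely many of them zero, such that $z_k$ depends only on $t_1,\dots,t_k$ and takes its value in $X_{[1,t_k]}$. With $\|\cdot\|_\infty$ denoting the supremum over $\Omega$, let
\[
[z]=\max\Big\{\sup_{l\ge1}\|z_1+\dots+z_l\|_\infty,\ \sup_{k\ge1}\eta_k^{-1}\|P_{t_k}z_{k+1}\|_\infty\Big\}.
\]
The \emph{mean} of $z$ is the finitely supported sequence $\bar z\in\prod_tX_{[1,t]}$ given by $\bar z_t=\E(z_k\,|\,t_k=t)$ for $t\in I_k$. Every finitely supported $y$ is the mean of the process $(y_{t_k})_k$, and $\|\bar z_t\|\le2[z]$ for every process. So
\[
\|y\|=\inf\{[z]:\bar z=y\}
\]
is a norm. Let $Z$ be the completion. Replacing $z_k$ by $\one_{\{t_k\le b\}}z_k$ does not increase $[z]$, and truncates the mean at $b$. So the natural FDD of $Z$ is monotone. Note that $d_t\le D_t\le d_t^2$.

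Processes can also be truncated on the left.

\begin{claim}
If $y\in Z_{(a,b]}$ and $\|y\|<1$, then $y$ is the mean of a process $z'$ such that $[z']\le1$ and $z_k'=0$ whenever $t_k\notin(a,b]$.
\end{claim}

Take $z$ with $\bar z=y$, $[z]\le1$ and $z_k=0$ whenever $t_k>b$. The events $\Omega_j=\{t_j\le a<t_{j+1}\}$, $j\ge0$, partition $\Omega$. Let $\E_j$ denote averaging over $t_1,\dots,t_{j-1}$ (the identity if $j\le1$). It commutes with multiplication by $\one_{\Omega_j}$. Put $z'=\sum_j\one_{\Omega_j}\E_jz$. Since $y_t=0$ for $t\le a$, on $\Omega_j$ we have $\E_jz_k=\E z_k=0$ for $k<j$, and $\E_jz_j=y_{t_j}=0$ if $j\ge1$. Thus
\[
z_k'=\sum_{j<k}\E_j(\one_{\Omega_j}z_k).
\]
In this formula neither $t_{k-1}$ nor $t_k$ is averaged. It follows that $z'$ is a process with the required support, that $\overline{z'}=y$, and that $\|P_{t_k}z'_{k+1}\|_\infty\le\eta_k$. On each $\Omega_j$, the partial sums of $z'$ are averages of those of $z$. So $[z']\le1$, and the claim is proved.

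\smallskip
$(2)$ \emph{The operators.} Let $Qy=\sum_k\E\,y_{t_k}$. As $Q\bar z=\E\sum_kz_k$, we have $\|Q\|\le1$. Put $c_0=0$ and $c_t=(1+2^{-d_t})^{-1}$ for $t\ge1$. For $x\in X$ and $b\in\N$ define a process $z^{x,b}$ by
\[
z_k^{x,b}=\one_{\{t_k\le b\}}\big(c_{t_k}P_{t_k}x-c_{t_{k-1}}P_{t_{k-1}}x\big),
\]
and let $J_bx$ be its mean. The partial sums of $z^{x,b}$ are of the form $c_tP_tx$ with $t\le b$, and
\[
\|P_{t_k}z_{k+1}^{x,b}\|\le(1-c_{t_k})\|x\|\le2^{-k}\eta_k\|x\|.
\]
Hence $\|J_bx\|\le c_b\|x\|$. If $x\in X_{[1,k]}$ and $\max I_k\le a<b$, the same computation gives $[z^{x,b}-z^{x,a}]\le2^{-k}\|x\|$. So $Jx=\lim_bJ_bx$ exists for all $x\in X$. We have $P_bJ=J_b$, and \eqref{normJ} follows from $D_b\ge d_b$. For $b=\max I_l$ we have $QJ_bx=\E\,c_{t_l}P_{t_l}x$, which tends to $x$ as $l\to\infty$. Thus $QJ=I_X$.

\smallskip
$(3)$ \emph{The FDD is $K$-rapid.} Let $n\le D_\tau$, $\tau-1=a_0<\dots<a_n$, and $y_i\in Z_{(a_{i-1},a_i]}$ with $\|y_i\|<1$. Let $\lambda^*(\alpha)\le1$, so that $|\alpha_i|\le1$. It is enough to show that $\|\sum\alpha_iy_i\|\le K$. Let $z^i$ be the process given by the claim for $y_i$, and write
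\[
z^i=\sum_{j\ge0}u^{i,j},\qquad u^{i,j}=\one_{\Omega_{i,j}}z^i,\qquad\Omega_{i,j}=\{t_j\le a_{i-1}<t_{j+1}\le a_i\}.
\]
The sum is finite. We have $u_k^{i,j}=0$ for $k\le j$, so $u^{i,j}$ is a process, and $[u^{i,j}]\le1$.

For $j\ge1$, let $\tilde u^{i,j}$ be obtained from $u^{i,j}$ by substituting $t_j+1$ for $t_j$, with the value $0$ if $t_j=\max I_j$. Let $r^{i,j}$ be obtained from $L_j^{-1}u^{i,j}$ by substituting $\min I_j$ for $t_j$. For $j=0$ let $\tilde u^{i,0}=u^{i,0}$ and $r^{i,0}=0$. These are processes. Averaging over $t_j$ shows that $\tilde u^{i,j}+r^{i,j}$ has the same mean as $u^{i,j}$. Therefore $\sum\alpha_iy_i$ is the mean of $\tilde u+r$, where
\[
\tilde u=\sum_{i,j}\alpha_i\tilde u^{i,j},\qquad r=\sum_{i,j}\alpha_ir^{i,j}.
\]

We first estimate $r$. Let $j\ge1$. Since $u^{i,j}_{j+1}$ is a partial sum of $u^{i,j}$, we have $\|P_{t_j}r^{i,j}_{j+1}\|_\infty\le L_j^{-1}$. All other terms in the definition of $[r^{i,j}]$ are at most $L_j^{-1}$. So $[r^{i,j}]\le(L_j\eta_j)^{-1}$. For fixed $j$, the $r^{i,j}$ are supported by the disjoint events $\{a_{i-1}<t_{j+1}\le a_i\}$. Hence $[r]\le\sum_{j\ge1}(L_j\eta_j)^{-1}\le\delta$.

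We now estimate $\tilde u$. Note that $\tilde u^{i,j}$ is still supported by $\Omega_{i,j}$, and that $\tilde u_k^{i,j}=0$ unless $t_k\in(a_{i-1},a_i]$. So, for given $k$ and $\omega$, at most one of the vectors $\tilde u_k^{i,j}(\omega)$ is non-zero. The FDD of $X$ is monotone and the substitution does not decrease any variable, so $\|P_{t_k}\tilde u_{k+1}\|_\infty\le\eta_k$.

For the partial sums, fix $\omega$ and $l$. Call $i$ \emph{active} if $t_k\in(a_{i-1},a_i]$ for some $1\le k\le l$. These $k$ then form an interval $(j_i,l_i]$, and $j_{i'}=l_i$ if $i'$ is the next active index. We have
\[
\sum_{k\le l}\tilde u_k(\omega)=\sum_{i\text{ active}}\alpha_i\xi_i,\qquad\xi_i=\sum_{j_i<k\le l_i}\tilde u_k^{i,j_i}(\omega)\in B_X\cap X_{[1,t_{l_i}]} .
\]
Let $i$ be an active index other than the first one. Then $j_i\ge1$ and $t_{j_i}\ge\tau$. Either $\xi_i=0$, or $\xi_i=\sum_{j_i<k\le l_i}u_k^{i,j_i}(\omega')$, where $\omega'$ is $\omega$ with $t_{j_i}$ increased by $1$. The coordinates of $\omega'$ of index at least $j_i$ are all at least $t_{j_i}+1$. By monotonicity,
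\[
\|P_{t_{j_i}+1}\xi_i\|\le\theta_i:=\sum_{j_i\le k<l_i}\eta_k .
\]
So $\xi_i$ is within $2\theta_i$ of some $\xi_i'\in B_X\cap X_{(t_{j_i}+1,t_{l_i}]}$, and $\sum\theta_i\le\delta$. By \eqref{upper}, the family of these $\xi_i'$ satisfies $w\le(1+\delta)C$. Adding the first active vector and using Lemma \ref{plus}, we obtain
\[
\Big\|\sum_{i\text{ active}}\alpha_i\xi_i\Big\|\le w\big((\xi_i)_{i\text{ active}}\big)\le(1+\delta)C^++2\delta .
\]
Therefore $\|\sum\alpha_iy_i\|\le[\tilde u]+[r]\le(1+\delta)C^++3\delta\le K$.
\end{proof}

\subsection{The universal spaces}
Let $U_K$ be the space of Proposition \ref{amalgam}.

\begin{theorem}\label{complemented}
Let $X$ have a shrinking FDD.
\begin{enumerate}[(i)]
\item If $\cc(X)\le K$, there are operators $S:X\to U_K$ and $T:U_K\to X$ with $TS=I_X$. If the FDD is monotone and $\eps>0$, they can be chosen with $\|S\|\,\|T\|\le4+\eps$.
\item If $\cc(X)^+<K$ and the FDD is monotone, they can be chosen with $\|S\|=\|T\|=1$.
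\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Let $|x|=\sup\|P_Ix\|$, the supremum being taken over all finite intervals. This is an equivalent norm for which the FDD is bimonotone, and $\|x\|\le|x|\le2\|x\|$ in the monotone case. If $(y_i)$ is $\phi$-separated and $|y_i|\le1$, then $(P_Iy_i)$ is a $\phi$-separated sequence in $B_X$. So $\cc(X,|\cdot|)\le K$ by Lemma \ref{separated}. Apply Proposition \ref{isomorphic} with $\delta$ small, then Proposition \ref{amalgam}, and put $S=AJ$, $T=QR$. The estimate follows since $\|A\|\le1+2^{-1/\delta}$.

$(ii)$ Use Proposition \ref{isometric} instead. By \eqref{normA} and \eqref{normJ}, $\|AJ\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Z\supset X$ and the quotient map $\Pi:Y\to X$ be given by Theorem \ref{A}. Theorem \ref{complemented} for $Z$ gives the embeddings. With $S,T$ given by the same theorem for $Y$, the image of $B_{U_K}$ under $\Pi T$ is contained in $\|T\|B_X$ and contains the open ball of radius $\|S\|^{-1}$. This gives the statements on quotients.

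We already know that $1\le\cc(U_K)\le K$. If $K>1$, then $U_K$ contains an isomorphic copy of the space of Theorem \ref{C}(i), which is proved independently below. So $\cc(U_K)\ge\np(U_K)\ge K$.
\end{proof}

\begin{corollary}
A separable Banach space $X$ satisfies $\cc(X)<\infty$ if and only if it is isometric to a subspace of $U_n$ for some $n\in\N$, if and only if it is isometric to a quotient of $U_n$ for some $n\in\N$.
\end{corollary}

As for Pe\l czy\'nski's universal spaces \cite{Pelczynski}, the decomposition method yields uniqueness.

\begin{corollary}
Among the spaces with a shrinking FDD and with $\cc\le K$, the space $U_K$ is, up to isomorphism, the only one containing a complemented isomorphic copy of each of them.
\end{corollary}

\begin{proof}
Write $U=U_K$. With $m(N)$ as in \eqref{tail}, let $W_N$ be $U$ with the norm $\max\{\|P_{m(N)}u\|,\|u-P_{m(N)}u\|\}$, and with the first $m(N)$ spaces of its FDD merged into one. Then $W=(\sum W_N)_{c_0}$ is isomorphic to $c_0(U)$. Interlacing the FDD's of the $W_N$ gives an FDD of $W$. Consider $n\le N$ successive vectors of $B_W$ supported far enough. In each $W_j$, at most one of them has a component in the first space of the FDD. Their other components are supported after $m(\max\{j,N\})$, so they satisfy \eqref{tail}. By Lemma \ref{separated}, the FDD of $W$ is shrinking and $\cc(W)\le K$.

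So $c_0(U)$ is isomorphic to a complemented subspace of $U$, and $U\simeq c_0(U)$ by the decomposition method. If $V$ is another space as in the statement, each of $U$ and $V$ is isomorphic to a complemented subspace of the other. The same method gives $V\simeq U$.
\end{proof}

\section{Optimality of the constants}\label{optimal}

For the first half of Theorem \ref{C} we use, as in \cite{CL}, the dual of a convexified Tsirelson space and repeated averages. The estimate of such averages is classical, and the result is a dual counterpart of known facts on renormings of Tsirelson's space (see \cite{AD,OTW}). We need the following lifting property (\cite[Proposition 5.6]{Causey}, see also \cite[Section 7]{CL}): if $\Pi:V\to W$ is a quotient map and $O$ is a weak neighborhood of $0$ in $V$, there is a weak neighborhood $O'$ of $0$ in $W$ such that
\begin{equation}\label{lift}
O'\cap\tfrac13B_W\subset\Pi(O\cap B_V).
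\end{equation}

For finite sets, or finitely supported vectors, $n\le F_1<\dots<F_n$ means that they are successive and located in $[n,\infty)$. Let $\mathcal S_{-1}=\{\varnothing\}$, and let $\mathcal S_0$ consist of the subsets of $\N$ with at most one element. For $l\ge0$, let $\mathcal S_{l+1}$ consist of the unions $F_1\cup\dots\cup F_n$ with $F_i\in\mathcal S_l$ and $n\le F_1<\dots<F_n$.

\begin{proof}[Proof of Theorem \ref{C}]
$(i)$ Let $\theta=K^{-q}$. Let $\mathcal W$ be the smallest subset of $c_{00}$ which contains $0$ and the unit vectors, and which contains $\theta(f_1+\dots+f_n)$ whenever $n\le f_1<\dots<f_n$ belong to it. By induction on this construction, $\mathcal W$ is stable under coordinate restrictions, and
\begin{equation}\label{level}
\{i:f(i)>\theta^l\}\in\mathcal S_{l-1}\qquad(f\in\mathcal W,\ l\ge0).
\end{equation}
Let $T$ be the completion of $c_{00}$ under $\|x\|=\sup_{f\in\mathcal W}(\sum_if(i)|x(i)|^q)^{1/q}$, and let $X$ be the closed span in $T^*$ of the coordinate functionals $e_i^*$. For intervals $n\le S_1<\dots<S_n$ we have $\sum_i\|P_{S_i}x\|^q\le K^q\|x\|^q$. By H\"older's inequality, $\|\sum a_iy_i\|\le K\|a\|_p$ whenever $n\le y_1<\dots<y_n$ belong to $B_X$. By Lemma \ref{separated}, $\ap(X)\le K$ and $(e_i^*)$ is weakly null.

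Suppose that $\np(V)<c<K$, that $\Pi:V\to W$ is a quotient map, and that $X$, with an equivalent norm, is a subspace of $W$. Let $\kappa=3\sup_i\|e_i^*\|_W$. For a finitely supported probability $\mu$ on $\N$, put $y_\mu=\sum_{i\in\supp\mu}\mu(i)^{1/p}e_i^*$.

\begin{claim}
For all $l\ge0$, $\eps>0$, $m\in\N$ and every weak neighborhood $O$ of $0$ in $V$, there is a finitely supported probability $\mu$ on $(m,\infty)$ such that $\mu(F)\le\eps$ for all $F\in\mathcal S_{l-1}$, and $y_\mu\in\kappa c^l\,\Pi(O\cap B_V)$.
\end{claim}

For $l=0$, take a Dirac mass far enough and use \eqref{lift}. Assume the claim for $l$. We may suppose that $O$ is convex and balanced. Fix $n>2/\eps$ and a strategy of Player I on $V$ forcing $\|\sum_{j=1}^nv_j\|\le cn^{1/p}$. Put $m_0=m$. When Player I plays $O_j$, the induction hypothesis provides $\mu_j$, supported after $m_{j-1}$, and $v_j\in O_j\cap n^{-1}O\cap B_V$ such that
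\[
y_{\mu_j}=\kappa c^l\Pi v_j\quad\text{and}\quad\mu_j(F)\le\frac{\eps}{2m_{j-1}}\quad(F\in\mathcal S_{l-1}).
\]
Player II answers $v_j$, and we let $m_j=\max\supp\mu_j$. Put $\mu=\frac1n\sum\mu_j$ and $v=(cn^{1/p})^{-1}\sum v_j$. Then $v\in O\cap B_V$ and $y_\mu=\kappa c^{l+1}\Pi v$. Now let $F\in\mathcal S_l$ with $\mu(F)>0$. If $l=0$, then $\mu(F)\le1/n$. If $l\ge1$, let $j$ be the first index with $\mu_j(F)>0$. Then $F$ is a union of at most $m_j$ members of $\mathcal S_{l-1}$, so $\mu_{j'}(F)\le\eps/2$ for $j'>j$. Hence $\mu(F)\le1/n+\eps/2\le\eps$, and the claim is proved.

Apply the claim with $\eps=\theta^l$, and let $x=(\mu(i)^{1/q})_i\in T$. By \eqref{level}, $\|x\|^q\le2\theta^l$. Since $y_\mu(x)=1$, we get $\|y_\mu\|_X\ge2^{-1/q}K^l$, whereas $\|y_\mu\|_W\le\kappa c^l$. For large $l$ this contradicts the equivalence of the two norms.

\smallskip
$(ii)$ Let $E$ be the completion of $c_{00}$ under
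\[
\|x\|=\sup\Big\{\Big|\sum_ib_ix(i)\Big|:\ \|b\|_\infty\le1,\ \|b\|_q\le C\Big\}.
\]
Then $\|x\|_p\le\|x\|\le C\|x\|_p$, and the unit vectors $(e_j)$ are normalized and weakly null. Successive vectors $y_i\in B_E$ satisfy $\|\sum a_iy_i\|\le C\|a\|_p$. By Lemma \ref{separated}, the spaces $X_m=\ell_2^m\oplus_1E$ satisfy $\cc(X_m)\le C$.

Let $c>\cc(V)$, $n\in\N$ and $\eps>0$. Fix a strategy of Player I on $V$ forcing $w\le c$ in the game of length $n+1$. His first move contains a subspace of finite codimension. Choose $m$ larger than this codimension, and an operator $S:X_m\to V$ with $(1+\eps)^{-1}\|x\|\le\|Sx\|\le\|x\|$. Player II can answer with $Sx$ for some unit vector $x\in\ell_2^m$, and then with $Se_{j_1},\dots,Se_{j_n}$ for suitable $j_1<\dots<j_n$.

Let $\beta_n$ be as in Lemma \ref{plus}. Some functional of norm $1$ on $X_m$ takes the value $1$ at $x$ and the value $\beta_n$ at each $e_{j_i}$. By the Hahn--Banach theorem,
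\[
\lambda(1,\beta_n,\dots,\beta_n)\le(1+\eps)\,w(Sx,Se_{j_1},\dots,Se_{j_n})\le(1+\eps)c .
\]
As $n$, $\eps$ and $c$ are arbitrary, Lemma \ref{plus} gives $C^+\le\cc(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S.~A. Argyros and I.~Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem{Causey} R.~M. Causey, \emph{Concerning $q$-summable Szlenk index}, Illinois J. Math. \textbf{62} (2018), 381--426.

\bibitem{CFL} R.~M. Causey, A.~Fovelle and G.~Lancien, \emph{Asymptotic smoothness in Banach spaces, three space properties and applications}, arXiv:2110.06710.

\bibitem{CL} R.~M. Causey and G.~Lancien, \emph{Asymptotic smoothness and universality in Banach spaces}, arXiv:2207.02555.

\bibitem{CLT} R.~M. Causey and G.~Lancien, \emph{Universality, complexity and asymptotically uniformly smooth Banach spaces}, Comment. Math. Univ. Carolin. \textbf{64} (2023), 1--17.

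\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Johnson} W.~B. Johnson, \emph{On quotients of $L_p$ which are quotients of $\ell_p$}, Compositio Math. \textbf{34} (1977), 69--89.

\bibitem{KW} N.~J. Kalton and D.~Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. \textbf{461} (1995), 137--178.

\bibitem{Kurka} O.~Kurka, \emph{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, arXiv:1507.03899.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, Berlin, 1977.

\bibitem{OS} E.~Odell and Th.~Schlumprecht, \emph{Embedding into Banach spaces with finite dimensional decompositions}, arXiv:math/0701324.

\bibitem{OSZ} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, \emph{A new infinite game in Banach spaces with applications}, Banach spaces and their applications in analysis, de Gruyter, Berlin, 2007, 147--182.

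\bibitem{OTW} E.~Odell, N.~Tomczak-Jaegermann and R.~Wagner, \emph{Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces}, J. Funct. Anal. \textbf{150} (1997), 101--145.

\bibitem{Pelczynski} A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. \textbf{32} (1969), 247--268.

\bibitem{Schechtman} G.~Schechtman, \emph{On Pe\l czy\'nski's paper ``Universal bases''}, Israel J. Math. \textbf{22} (1975), 181--184.

\bibitem{Schlumprecht} Th.~Schlumprecht, \emph{On Zippin's embedding theorem of Banach spaces into Banach spaces with bases}, arXiv:1408.3311.

\bibitem{Zippin} M.~Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}

\end{document}
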